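\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Rosser provability and a classification of derivability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Prov}{\mathsf{Prov}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Fml}{\mathsf{Fml}}
\newcommand{\Cn}{\mathrm{Cn}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fa}{\mathrm{Fa}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\DU}[1]{\mathbf{D#1^U}}
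\newcommand{\DG}[1]{\mathbf{D#1^G}}
\newcommand{\B}{\mathbf{B_2}}
\newcommand{\BU}{\mathbf{B_2^U}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EU}{\mathbf{E^U}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\SC}{\mathbf{\Sigma_1C}}
\newcommand{\SCU}{\mathbf{\Sigma_1C^U}}
\newcommand{\SCG}{\mathbf{\Sigma_1C^G}}
\newcommand{\DCU}{\mathbf{\Delta_0C^U}}
\newcommand{\DCG}{\mathbf{\Delta_0C^G}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\PCU}{\mathbf{PC^U}}
\newcommand{\PCG}{\mathbf{PC^G}}
\newcommand{\CB}{\mathbf{CB}}
\newcommand{\CBP}{\mathbf{CB^+}}
\newcommand{\CBE}{\mathbf{CB_\exists}}
\newcommand{\CBEP}{\mathbf{CB_\exists^+}}
\newcommand{\Ros}{\mathbf{Ros}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\maketitle

\begin{abstract}
Kurahashi constructed three Rosser provability predicates showing that certain sets of derivability conditions are too weak for the second incompleteness theorem. We extend these examples to a classification. For every set drawn from twenty-four local, uniform and global conditions, we decide whether a Rosser provability predicate can satisfy it, and which of five forms of the second incompleteness theorem it yields. This requires a new sufficient condition: a $\Sigma_1$ provability predicate that respects provable equivalence uniformly already satisfies L\"ob's theorem.
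\end{abstract}

\section{Introduction}

Whether a theory $T$ proves its own consistency depends on the formula $\PR(x)$ chosen to express provability and on the way consistency is expressed by means of it. Hilbert and Bernays \cite{HB} gave conditions under which $T$ does not prove $\Con^H$, the statement that no formula is provable together with its negation. L\"ob's conditions $\D1$, $\D2$ and $\D3$ \cite{Lob} give the unprovability of the weaker statement $\Con^L$, that $0\neq0$ is not provable.

Rosser provability predicates mark the limits of such results, because $\Con^L$ is provable for all of them. Bernardi and Montagna \cite{BM} and Arai \cite{Ara} found Rosser predicates with $\D2$, and Arai also found one with $\D3$. Kurahashi \cite[Theorems 4.1--4.3]{K21} strengthened these results by constructing Rosser predicates satisfying
\[
\{\DG2,\DCG\},\qquad \{\D2,\CB,\DCG\},\qquad \{\B,\CB,\DG3,\DCG\}
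\]
respectively, with $\Con^H$ provable for the first. The notation is recalled in Section \ref{sec-dc}.

Further conditions, examples and forms of the second incompleteness theorem appear in \cite{K20,K25}. In particular, \cite{K25} introduces the uniform equivalence rule $\EU$. It is shown there that $\{\EU,\CBE\}$ implies provable $\Sigma_1$-completeness, and that $\{\EU,\CBE,\CC\}$ implies $T\nvdash\Con^L$. Combinations of the local conditions that correspond to propositional modal principles have been analyzed by Kogure and Kurahashi \cite{KK25,KK26}. Once uniform and global conditions are admitted, gaps remain between the theorems and the counterexamples. For instance, to our knowledge it was not known whether the uniform monotonicity rule $\BU$, which implies $\EU$, suffices for $T\nvdash\Con^L$.

We close these gaps for a list of twenty-four conditions, consisting of all nontrivial conditions of \cite{K21} and nine more from \cite{K20,K25}. Theorem \ref{main} determines which subsets of the list are satisfied by a Rosser predicate, and which are compatible with each of five consistency principles. On one side, we prove that $\EU$ alone yields provable $\Sigma_1$-completeness and the formalized L\"ob theorem. On the other side, we construct predicates covering every case that remains. Among them are a Rosser predicate with $\DG3$ and both converse Barcan conditions for which $\Con^H$ is provable, and a predicate with the Hilbert--Bernays conditions and global $\Sigma_1$-completeness for which $\Con^L$ is provable. We also determine how the answer changes when the conditions must be verified in a subtheory of $T$.

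Section \ref{sec-dc} fixes the conditions and collects the known unprovability results. Section \ref{sec-ros} gives a general way of building Rosser predicates. The main theorems are stated and proved in Section \ref{sec-main}.

\section{Provability predicates and derivability conditions}\label{sec-dc}

Fix a consistent recursively axiomatized extension $T$ of $\PA$ in the language $\{0,s,+,\times,\leq\}$. The numeral $\overline n$ is $s^n0$. The primitive connectives and quantifier are $\neg$, $\land$ and $\forall$. Thus $\varphi\to\psi$ is $\neg(\varphi\land\neg\psi)$, and $\exists v$ is $\neg\forall v\neg$. The $\Delta_0$ formulas are generated from atoms by $\neg$, $\land$ and bounded $\forall$. A $\Sigma_1$ formula is a $\Delta_0$ formula preceded by a possibly empty block of existential quantifiers.

We identify formulas with their G\"odel numbers in a usual numbering. A formula is at least as large as its length and is larger than its proper subformulas. A proof has a single conclusion and is at least as large as that conclusion. Let $F_k$ be the set of formulas $\leq k$, and let $P_k\subseteq F_k$ be the set of formulas with a $T$-proof $\leq k$. Both are empty for $k=0$.

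Let $\mathsf{Proof}_T(x,y)$ be the usual $\Delta_1(\PA)$ proof predicate, and let $\Prov_T(x)$ and $\Con_T$ be the associated provability predicate and consistency statement. We write $\Prov_\emptyset$ and $\Prov_\Q$ for provability in predicate calculus and in Robinson's arithmetic. Recall that $\PA$ proves that every true $\Sigma_1$ sentence is provable in $\Q$, and that $\PA\vdash\Prov_\Q(\gdl\varphi)\to\varphi$ for each $\varphi$ (see \cite{HP}).

A \emph{provability predicate} is a $\Sigma_1$ formula $\PR(x)$ such that $\PA\vdash\PR(\overline n)$ exactly when $n$ is a theorem of $T$. We abbreviate $\PR(\gdl\varphi)$ to $\Box\varphi$. We abbreviate $\PR(\gdl{\varphi(\vec{\dot x})})$ to $\Box[\varphi]$, where $\vec x$ lists the free variables of $\varphi$ and the dots denote substitution of numerals. The condition $\D1$, that $T\vdash\varphi$ implies $T\vdash\Box\varphi$, holds automatically.

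\begin{definition}[Local conditions]
Here $\varphi,\psi$ range over sentences.
\begin{description}
\item[$\D2$:] $T\vdash\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$.
\item[$\D3$:] $T\vdash\Box\varphi\to\Box\Box\varphi$.
\item[$\B$:] If $T\vdash\varphi\to\psi$, then $T\vdash\Box\varphi\to\Box\psi$.
\item[$\E$:] If $T\vdash\varphi\leftrightarrow\psi$, then $T\vdash\Box\varphi\leftrightarrow\Box\psi$.
\item[$\CC$:] $T\vdash\Box\varphi\land\Box\psi\to\Box(\varphi\land\psi)$.
\item[$\SC$:] $T\vdash\varphi\to\Box\varphi$ for $\varphi\in\Sigma_1$.
\item[$\PC$:] $T\vdash\Prov_\emptyset(\gdl\varphi)\to\Box\varphi$.
\end{description}
\end{definition}

\begin{definition}[Uniform conditions]
Here $\varphi,\psi$ range over formulas. The conditions $\DU2$, $\BU$, $\EU$, $\SCU$ and $\PCU$ are obtained from the local ones by dotting all free variables inside corners. For example, $\EU$ says that $T\vdash\varphi\leftrightarrow\psi$ implies $T\vdash\Box[\varphi]\leftrightarrow\Box[\psi]$. The other uniform conditions are as follows.
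\begin{description}
\item[$\DU1$:] If $T\vdash\varphi$, then $T\vdash\Box[\varphi]$.
\item[$\DU3$:] $T\vdash y=\gdl{\varphi(\vec{\dot x})}\land\PR(y)\to\PR(\gdl{\PR(\dot y)})$.
\item[$\DCU$:] $T\vdash\varphi\to\Box[\varphi]$ for $\varphi\in\Delta_0$.
\item[$\CBP$:] $T\vdash\Box[\forall\vec v\,\varphi]\to\forall\vec v\,\Box[\varphi]$.
\item[$\CBEP$:] $T\vdash\exists\vec v\,\Box[\varphi]\to\Box[\exists\vec v\,\varphi]$.
\item[$\CB$, $\CBE$:] The cases of $\CBP$, $\CBEP$ where $\vec v$ includes all free variables of $\varphi$.
\end{description}
\end{definition}

The customary nested notation for $\DU3$ can also be read so that the inner code remains a substitution term. That reading depends on how the term is eliminated from the language, and we do not use it.

\begin{definition}[Global conditions]
Here $x,y$ range over formulas inside $T$.
\begin{description}
\item[$\DG2$:] $T\vdash\forall x\forall y(\PR(x\dot\to y)\land\PR(x)\to\PR(y))$.
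\item[$\DG3$:] $T\vdash\forall x(\PR(x)\to\PR(\gdl{\PR(\dot x)}))$.
\item[$\DCG$, $\SCG$:] $T\vdash\forall x(\mathsf{True}_\Gamma(x)\to\PR(x))$, for $\Gamma=\Delta_0,\Sigma_1$ respectively.
\item[$\PCG$:] $T\vdash\forall x(\Prov_\emptyset(x)\to\PR(x))$.
\end{description}
\end{definition}

Let $\cD$ be the set of these seven local, twelve uniform and five global conditions. All of them hold for $\Prov_T$, with $\PA$ proving the conclusions. The following implications are elementary; see \cite{K20,K25}.

\begin{proposition}\label{imp}\leavevmode
\begin{enumerate}
\item Each global condition implies its uniform version, and each uniform condition implies its local version. Also $\CBP\Rightarrow\CB\Rightarrow\DU1$ and $\CBEP\Rightarrow\CBE$.
\item $\D2\Rightarrow\B\Rightarrow\E$, $\D2\Rightarrow\CC$, and $\{\DU1,\DU2\}\Rightarrow\BU\Rightarrow\EU$.
\item $\SC\Rightarrow\D3$, $\SCG\Rightarrow\DG3$, and $\SCG\Rightarrow\DCG$.
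\item $\{\E,\PC\}\Rightarrow\SC$ and $\{\CBE,\DCU\}\Rightarrow\SC$.
\end{enumerate}
\end{proposition}

\begin{definition}[Consistency principles]\leavevmode
\begin{itemize}
\item $\Con^H$ is $\forall x(\Fml(x)\land\PR(x)\to\neg\PR(\dot\neg x))$.
\item $\Con^S$ is the schema $\Box\varphi\to\neg\Box\neg\varphi$ for sentences $\varphi$.
\item $\Ros$ is the rule that $T\vdash\neg\varphi$ implies $T\vdash\neg\Box\varphi$ for sentences $\varphi$.
\item $\Con^L$ is $\neg\Box(0\neq0)$.
\item $\Con^G$ is $\exists x(\Fml(x)\land\neg\PR(x))$.
\end{itemize}
\end{definition}

If one of these principles is available in $T$, so are all later ones. The next theorem is known. Clause 1 is from \cite{K20} and goes back to Montagna \cite{Mon}. The other clauses are from \cite{K25} and refine \cite{HB,Jer,Lob}. We recall the short proofs.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item $\{\DG2,\PCG\}$ implies $T\nvdash\Con^G$.
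\item $\{\E,\CC,\D3\}$ implies $T\nvdash\Con^L$.
\item Each of $\{\CC,\PC\}$ and $\{\CC,\D3\}$ implies that $\Ros$ fails.
\item Each of $\{\SC\}$, $\{\PC\}$ and $\{\E,\D3\}$ implies $T\nvdash\Con^S$.
\item $\{\CB,\DCU\}$ implies $T\nvdash\Con^H$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\gamma\equiv\forall x\,\delta(x)$ with $\delta\in\Delta_0$ and $\PA\vdash\gamma\leftrightarrow\neg\Box\gamma$. By $\D1$, $T\nvdash\gamma$.

5. In $T+\neg\gamma$, a counterexample $x$ to $\delta$ satisfies both $\Box[\delta]$ and $\Box[\neg\delta]$.

4. Under $\{\E,\D3\}$, $\neg\gamma$ implies $\Box\Box\gamma\land\Box\neg\Box\gamma$ in $T$. For the other cases, given a $\Sigma_1$ sentence $\sigma$, let $\sigma'$ be $\sigma$ under $\SC$ and $\bigwedge\Q\to\sigma$ under $\PC$. Then
\begin{equation}\label{prime}
T\vdash\sigma\leftrightarrow\sigma'\quad\text{and}\quad T\vdash\sigma\to\Box\sigma'.
\end{equation}
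Take $\sigma$ equivalent to $\Box\neg\sigma'$. If $T\vdash\Con^S$, then $T\vdash\neg\sigma$, and $\D1$ gives $T\vdash\sigma$.

3. Together, $\CC$ and $\Ros$ give $T\vdash\Con^S$, which settles the first set. For the second, take $\sigma$ equivalent to $\Box\neg\xi$, where $\xi$ is $\sigma\land\Box\sigma$. Then $T\vdash\xi\to\Box\xi\land\Box\neg\xi$, so $T\vdash\neg\xi$. Two uses of $\D1$ give $T\vdash\xi$.

2. Under $\E$, provability of $\Con^L$ gives $\Ros$. Apply clause 3.

1. Here $T$ proves that $\Box(0\neq0)$ implies $\PR(x)$ for all formulas $x$. Apply Proposition \ref{imp} and clause 2.
\end{proof}

\section{Rosser provability predicates}\label{sec-ros}

As in \cite{K21}, a \emph{proof predicate} is a $\Delta_1(\PA)$ formula $\Prf(x,y)$ with three properties: it agrees with $\mathsf{Proof}_T$ in the standard model, $\PA$ proves that each $y$ has at most one $x$ with $\Prf(x,y)$, and $\PA\vdash\Prov_T(x)\leftrightarrow\exists y\,\Prf(x,y)$. A \emph{Rosser provability predicate} is a $\Sigma_1$ formula that is equivalent in $\PA$ to
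\begin{equation}\label{rosser}
\exists y\,(\Prf(x,y)\land\forall z\leq y\,\neg\Prf(\dot\neg x,z))
\end{equation}
for some proof predicate. Such a formula is a provability predicate and satisfies $\Ros$ \cite[Proposition 3.1]{K21}. The case of $\SC$ in the next statement is \cite[Proposition 3.4]{K21}, and the same argument handles $\PC$.

\begin{proposition}\label{norosser}
No Rosser provability predicate satisfies $\SC$ or $\PC$.
\end{proposition}
\begin{proof}
Otherwise, with $\sigma'$ as in \eqref{prime}, take a $\Sigma_1$ sentence $\sigma$ equivalent in $\PA$ to $\exists y(\Prf(\gdl{\neg\sigma'},y)\land\forall z<y\,\neg\Prf(\gdl{\sigma'},z))$. Then $\PA\vdash\Box\sigma'\to\neg\sigma$, so $T$ refutes $\sigma$ and $\sigma'$. This makes $\sigma$ true and hence provable, a contradiction.
\end{proof}

Our Rosser predicates are built with the bell of Guaspari and Solovay \cite{GS}, as in \cite{K21}. We isolate the part common to all the constructions.

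A formula is \emph{existential} if it has the form $\neg\forall v\,\theta$. A $\Sigma_1$ formula $R(x)$ with exactly one free variable is \emph{normal} if it is existential, is not $\Delta_0$, and contains neither $0$ nor $s$. Every $\Sigma_1$ formula $\theta(x)$ can be converted primitive recursively into a $\PA$-equivalent normal formula $\theta^*(x)$. To do this, existentially quantify variables $z,e$ subject to $z+z=z$, $e\times e=e$ and $e\neq z$, and replace $0$ by $z$ and $s(t)$ by $t+e$.

A \emph{construction} is an algorithm with a normal formula $R$ as a parameter. At each of Stages $1,2,\ldots$, a $\Delta_1(\PA)$ test determines whether the bell rings. When it rings, say at Stage $k+1$, the algorithm stops and specifies a set $W$ of formulas. Membership in $W$ is $\Delta_1(\PA)$ with parameter $k$. For every normal $R$, we require $\PA$ to prove that in this event:
\begin{description}
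\item[(W1)] $P_k\subseteq W$.
\item[(W2)] If $\neg\varphi\in P_k$, then $\varphi\notin W$.
\item[(W3)] For every formula $\xi$ there is $j\geq0$ with $\neg^j\xi\in W$.
\end{description}
In particular $W$ is unbounded.

Define a $\PA$-provably recursive function $g$ as follows. If the bell has not rung at any stage $\leq y$, let $g(y)$ be the conclusion of $y$ if $y$ is a $T$-proof, and $0$ otherwise. If it rings at Stage $k+1$, the values $g(k+1),g(k+2),\ldots$ consist of one block for each formula $\xi$, in increasing order of $\xi$. The block of $\xi$ is
\[
\neg^j\xi,\ \neg^{j-1}\xi,\ \ldots,\ \xi,\qquad\text{where $j$ is least with }\neg^j\xi\in W.
\]
Let $\Prf(x,y)$ be $g(y)=x\land\Fml(x)$, and let $\rho_R(x)$ be the formula \eqref{rosser}.

\begin{lemma}\label{realize}\leavevmode
\begin{enumerate}
\item $\PA$ proves that if the bell rings, then $\rho_R$ defines $W$.
\item There is a normal $R$ with $\PA\vdash R(x)\leftrightarrow\rho_R(x)$.
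\item Suppose that for this $R$, $\PA$ proves that the bell rings if and only if $\neg\Con_T$. Then $R$ is a Rosser provability predicate, and $\PA+\Con_T\vdash R(x)\leftrightarrow\Prov_T(x)$. For each $n$, $\PA$ proves that the bell does not ring by Stage $\overline n$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\varphi\in W$. Then $\neg\varphi\notin P_k$. By the minimality of $j$, the formula $\neg\varphi$ occurs in no block except its own, and that block comes after the block of $\varphi$. So $\rho_R(\varphi)$ holds. If $\varphi\notin W$, then $\varphi\notin P_k$ and $\varphi$ begins no block. Each occurrence of $\varphi$ is therefore preceded by $\neg\varphi$, and $\rho_R(\varphi)$ fails.

2. There is a $\Sigma_1$ formula $\rho(e,x)$ such that $\rho(\gdl R,x)$ is equivalent to $\rho_R(x)$ for every normal $R$. The fixed point theorem gives a $\Sigma_1$ formula $\theta(x)$ equivalent to $\rho(\gdl{\theta^*},x)$. Take $R=\theta^*$.

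3. Under $\Con_T$, the function $g$ lists the conclusions of $T$-proofs. Under $\neg\Con_T$, it lists all formulas. Since $T$ is consistent, the bell never rings in the standard model. All the assertions follow.
\end{proof}

Thus, once the hypothesis of clause 3 is established, a condition on $R$ or a consistency statement need only be verified when the bell rings at some Stage $k+1$. (Under $\Con_T$, the condition $\DG3$ follows from $\Sigma_1$-completeness.) In that verification, $R$ defines $W$, any given formula lies in $F_k$, and any given theorem lies in $P_k$.

\section{Main Theorems}\label{sec-main}

For $\cX\subseteq\cD$, let $\overline\cX$ be its closure in $\cD$ under the implications of Proposition \ref{imp} and the implication $\EU\Rightarrow\SCU$, which is proved below. The sets in the last column of the following table are called \emph{obstructions}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
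\begin{tabular}{|c|l|l|}
\hline
Row & Property of $\PR(x)$ & Obstructions\\
\hline
1 & $T\vdash\Con^G$ & $\{\DG2,\PCG\}$\\
2 & $T\vdash\Con^L$ & $\{\EU\}$, $\{\E,\CC,\D3\}$\\
3 & $\Ros$ holds & $\{\CC,\D3\}$, $\{\CC,\PC\}$\\
4 & It is a Rosser provability predicate & $\{\SC\}$, $\{\PC\}$\\
5 & $T\vdash\Con^S$ & $\{\E,\D3\}$\\
6 & $T\vdash\Con^H$ & $\{\CB,\DCU\}$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{main}
Let $\cX\subseteq\cD$ and $1\leq i\leq6$. The following are equivalent.
\begin{enumerate}
\item Some provability predicate of $T$ satisfies $\cX$ and has the property in row $i$.
\item $\overline\cX$ includes no obstruction from rows $1,\ldots,i$.
\end{enumerate}
For $i=5,6$, the predicate can then be chosen to be a Rosser provability predicate.
\end{theorem}

For example, a set $\cX$ of conditions from \cite{K21} suffices for $T\nvdash\Con^L$ exactly when $\overline\cX$ contains $\BU$ or contains both $\D2$ and $\D3$. The obstruction $\{\EU\}$ comes from the next theorem.

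\begin{theorem}\label{lob}
Suppose that a provability predicate satisfies $\EU$.
\begin{enumerate}
\item For all formulas $\varphi,\psi$ and $\Sigma_1$ formulas $\sigma$, if $T\vdash\sigma\to(\varphi\leftrightarrow\psi)$, then $T\vdash\sigma\to(\Box[\varphi]\leftrightarrow\Box[\psi])$.
\item The predicate satisfies $\SCU$.
\item For every sentence $\varphi$, $T\vdash\Box(\Box\varphi\to\varphi)\to\Box\varphi$. Hence $T\vdash\Box\varphi\to\varphi$ implies $T\vdash\varphi$, and $T\nvdash\Con^L$.
\end{enumerate}
\end{theorem}

Two existence theorems show that there are no further obstructions. Put
\[
\cA_a=\{\CBP,\CBEP\},\quad \cA_b=\{\CBP,\DCG\},\quad \cA_c=\{\DU1,\DCG\}.
\]

\begin{theorem}\label{ex}
There are Rosser provability predicates of $T$ as follows.
\begin{enumerate}
\item For each $t\in\{a,b,c\}$, one satisfying $\D2$ and $\cA_t$, with $\PA\vdash\Con^S$ if $t=b$ and $\PA\vdash\Con^H$ otherwise.
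\item One satisfying $\{\DG2,\CBEP\}$ and one satisfying $\{\DG2,\DCG\}$, both with $\PA\vdash\Con^H$.
\item For each $t\in\{a,b,c\}$, one satisfying $\DG3$ and $\cA_t$, with $\PA\vdash\Con^S$ if $t=b$ and $\PA\vdash\Con^H$ otherwise.
\item For each $t\in\{a,b\}$, one satisfying $\B$, $\DG3$ and $\cA_t$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{other}
There are provability predicates of $T$ as follows.
\begin{enumerate}
\item One satisfying $\B$, $\cA_a$, $\SCG$, $\PCG$ and $\Ros$.
\item One satisfying $\CC$, $\cA_a$, $\SCG$ and $\PCG$, with $\PA\vdash\Con^L$.
\item One satisfying $\cD\setminus\{\DG2\}$ and one satisfying $\cD\setminus\{\PCG\}$, both with $\PA\vdash\Con^G$.
\end{enumerate}
\end{theorem}

\begin{remark}
Three of the ten predicates in Theorem \ref{ex} correspond to those of \cite{K21}. The second half of clause 2 is Theorem 4.1 there. The cases $t=b$ of clauses 1 and 4 are Theorems 4.2 and 4.3 there, with $\CBP$ in place of $\CB$. In Theorem \ref{other}, clause 2 modifies Mostowski's predicate \cite{Mos}. The second half of clause 3 is essentially \cite[Proposition 4.11]{K20}, and the first half is a variant of it.
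\end{remark}

Finally, let $\PA\subseteq S\subseteq T$. Following \cite{K20,K25}, one may require the conclusions of the conditions in $\cD$ to be provable in $S$. We then say that they hold \emph{over $S$}. The premises of the rules and the properties in the table are unchanged. Consider the statement
\begin{description}
\item[$(\dagger)$] For some $\Pi_1$ theorem $\pi$ of $T$, the theory $S+\pi$ proves all $\Pi_1$ theorems of $T$.
\end{description}

\begin{theorem}\label{meta}
If $(\dagger)$ holds, the equivalence in Theorem \ref{main} holds for conditions over $S$. If $(\dagger)$ fails, it holds after adding the obstruction $\{\E,\SC\}$ to row 2 and $\{\DU1,\DCU\}$ to row 6.
\end{theorem}

We do not claim the last sentence of Theorem \ref{main} over $S$.

\medskip

The constructions share some syntactic notions. We develop them inside $\PA$, and ``decidable'' means $\Delta_1(\PA)$.

A \emph{$\forall$-step} leads from $\forall v\,\theta(v)$ to $\theta(\overline n)$, and an \emph{$\exists$-step} leads from $\theta(\overline n)$ to $\exists v\,\theta(v)$. Here $\theta$ and $n$ are arbitrary. An \emph{instance} of $\varphi$ is a formula reached from $\varphi$ by zero or more $\forall$-steps. A \emph{consequence} of $\varphi$ is a formula reached by zero or more steps of either kind. Let $\Cn(X)$ be the set of consequences of members of $X$. A formula logically implies each of its consequences.

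Two formulas are \emph{opposite} if one is the negation of the other, and a set is \emph{coherent} if it contains no opposite formulas. We use the following observations freely. Consequences of existential formulas are existential. Hence $\forall$-steps always precede $\exists$-steps, and a non-existential consequence is an instance. Two existential formulas are never opposite.

Given a normal $R$, call $n$ a \emph{target} of $\varphi$ if some consequence of $\varphi$ is opposite to some consequence of $R(\overline n)$. Then $\varphi$ logically implies $\neg R(\overline n)$. The consequence of $\varphi$ involved is non-existential, so it is an instance. In particular, existential formulas have no targets.

\begin{lemma}\label{dec}
It is decidable whether $\psi$ is an instance of $\varphi$, whether it is a consequence of $\varphi$, and whether $\varphi$ and $\psi$ have opposite consequences. It is also decidable whether $\psi$ is a consequence of some $R(\overline n)$, and whether $\varphi$ has a target.
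\end{lemma}
\begin{proof}
The formula $\psi$ is a consequence of $\varphi$ exactly when we can write $\varphi\equiv\forall\vec u\,\alpha$ and $\psi\equiv\exists\vec v\,\beta$ so that $\alpha$ and $\beta$ become identical after substituting numerals for $\vec u$ in $\alpha$ and for $\vec v$ in $\beta$. For instances, $\vec v$ is empty.

Of two opposite consequences, one is an instance. So $\varphi$ and $\psi$ have opposite consequences exactly when, possibly after exchanging them, $\varphi\equiv\forall\vec u\,\alpha$ and $\psi\equiv\forall\vec w\,\gamma$, the formula $\gamma$ is opposite to some $\exists\vec v\,\beta$, and $\alpha$ and $\beta$ become identical after substituting numerals for $\vec u$ in $\alpha$ and for $\vec v,\vec w$ in $\beta$.

In both cases there are finitely many decompositions to try. For each one, comparison of the formulas either fails outright or gives finitely many equations $p+i=q+j$ and $p+i=j$, with constants $i,j$ and unknown natural numbers $p,q$. Their solvability is decided primitive recursively by eliminating unknowns one at a time. For the last two questions, treat $n$ as one more unknown.
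\end{proof}

\begin{lemma}\label{num}\leavevmode
\begin{enumerate}
\item Let $\psi$ be a consequence of $R(\overline n)$. If $\psi$ contains the symbol $0$, then $n<\psi$. Otherwise $\psi$ is a consequence of $R(\overline m)$ for every $m\geq n$.
\item Let $n$ be a target of $\varphi$. If $\varphi$ contains $0$, then $n$ is smaller than every instance of $\varphi$. Otherwise every $m\geq n$ is a target of $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an occurrence of a numeral \emph{maximal} if it is not the argument of $s$. Since $R$ is normal, every maximal numeral in $R(\overline n)$ is $\overline n$. An $\exists$-step creates no maximal numerals, so the same holds for all consequences of $R(\overline n)$. This gives the first part of clause 1.

A $\forall$-step preserves every maximal numeral. So if $n$ is a target of $\varphi$, every maximal numeral in $\varphi$ is $\overline n$, and it occurs in every instance of $\varphi$. This gives the first part of clause 2.

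For the remaining parts, replace $0$ everywhere by $\overline{m-n}$. This preserves steps and opposition, fixes formulas without $0$, and turns $R(\overline n)$ into $R(\overline m)$.
\end{proof}

To obtain (W3), we use the set
\[
J_k=\{\neg^{2j}\chi: j\geq k+2\text{ and $\chi$ is not a negation}\}.
\]
The set $\Cn(J_k)$ is decidable, since it consists of the formulas $\exists\vec v\,\theta$ with $\theta\in J_k$ and $\vec v$ possibly empty. It is disjoint from $F_{k+1}$. Members of $J_k$ have no targets.

\begin{lemma}\label{pad}
If $X\subseteq F_{k+1}\cup\{0=0\}$ and $\Cn(X)$ is coherent, then $\Cn(X\cup J_k)$ is coherent.
\end{lemma}
\begin{proof}
An opposite pair would have a member in $\Cn(J_k)$. Both members would then contain at least $2k+3$ negation signs, so neither could be an instance of a member of $X$. Each would thus be existential or belong to $J_k$. Its number of initial negations would be either $1$ or an even number $\geq4$. No two such numbers differ by one.
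\end{proof}

Let $\Tr$ and $\Fa$ be the sets of true and false $\Delta_0$ sentences. Note that $\Tr$ is closed under $\forall$-steps. A \emph{$k$-base} is a decidable coherent set $D$ with $\Cn(D)=D$, $P_k\cup J_k\subseteq D$ and $D\cap\Fa\cap F_k=\emptyset$. For such a set put
\[
D^a=D,\qquad D^b=D\cup\Tr,\qquad D^c=(D\setminus\Fa)\cup\Tr.
\]

\begin{lemma}\label{base}
Let $t\in\{a,b,c\}$. For a $k$-base $D$, the set $W=D^t$ satisfies \textup{(W1)--(W3)}. If a construction provably specifies a set of this form and meets the hypothesis of Lemma \ref{realize}.3, then $R$ satisfies $\cA_t$. Moreover $\PA\vdash\Con^S$ if $t=b$, and $\PA\vdash\Con^H$ otherwise.
\end{lemma}
\begin{proof}
(W1) is clear. The sets $D^a$ and $D^c$ are coherent, because the opposite of a $\Delta_0$ sentence is a $\Delta_0$ sentence. The set $D^b\cap F_k$ is coherent too: an opposite pair in it would have one member in $\Tr$ and the other in $D\cap\Fa\cap F_k$. This gives (W2) and the consistency statements. The set $J_k$ supplies (W3), except for $\Delta_0$ sentences when $t=c$, where $\Tr$ does.

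The set $D^a$ is closed under both kinds of steps, and $D^b$ under $\forall$-steps. Both $D^b$ and $D^c$ include $\Tr$. Only $\DU1$ for $t=c$ remains. If $T\vdash\varphi$, the universal closure of $\varphi$ is in $P_k$, so all closed numerical instances of $\varphi$ are in $D$. If $\varphi$ is not $\Delta_0$, none of them is in $\Fa$. If $\varphi$ is $\Delta_0$, the same follows from its universal closure, which is a $\Pi_1$ theorem of $T$.
\end{proof}

\subsection{Proof of Theorem \ref{lob}}

Induction on dotted variables was used by Buchholz \cite{Buc} and Kurahashi \cite{K20,K25} to derive $\Sigma_1$-completeness. We apply it to the stronger assertion in clause 1, for which equivalences suffice.

Call $\alpha$ \emph{admissible} if, for all $\varphi$ and $\psi$, $T\vdash\alpha\to(\varphi\leftrightarrow\psi)$ implies $T\vdash\alpha\to(\Box[\varphi]\leftrightarrow\Box[\psi])$. By $\EU$, we may rename bound variables at will. Write $I(\alpha;\varphi,\psi)$ for $(\alpha\land\varphi)\lor(\neg\alpha\land\psi)$. Different letters below denote different variables. If $r$ is one of the terms $0$, $y$, $s(y)$ and is substitutable for $x$, then
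\begin{equation}\label{sub}
\PA\vdash x=r\to(\Box[\varphi]\leftrightarrow\Box[\varphi(r/x)]),
\end{equation}
because the two codes are equal when $x=r$.

\medskip\noindent\textbf{Claim 1.} The equations $x=0$, $x=y$ and $x=s(y)$ are admissible, and conjunctions of admissible formulas are admissible.

\begin{proof}
If $T\vdash x=r\to(\varphi\leftrightarrow\psi)$, then $T\vdash\varphi(r/x)\leftrightarrow\psi(r/x)$. Apply $\EU$ and \eqref{sub}.

Suppose $T\vdash\alpha\land\beta\to(\varphi\leftrightarrow\psi)$ with $\alpha,\beta$ admissible, and let $\chi$ be $I(\alpha;\varphi,\psi)$. Then $T$ proves $\alpha\to(\varphi\leftrightarrow\chi)$ and $\beta\to(\chi\leftrightarrow\psi)$. So under $\alpha\land\beta$, both $\Box[\varphi]$ and $\Box[\psi]$ are equivalent to $\Box[\chi]$.
\end{proof}

\noindent\textbf{Claim 2.} The equations $x+y=z$ and $x\times y=z$ are admissible.

\begin{proof}
Let $u,v,w$ be new variables. Suppose $T\vdash x+y=z\to(\varphi\leftrightarrow\psi)$. Let $\chi(u,v)$ be $I(u+v=z;\varphi,\psi)$, and let $G(u,v)$ be $\Box[\chi]$, with the other variables as parameters. The theory $T$ proves
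\[
\chi(x,y)\leftrightarrow\psi,\qquad\chi(z,0)\leftrightarrow\varphi,\qquad\chi(u,s(v))\leftrightarrow\chi(s(u),v).
\]
By $\EU$ and \eqref{sub}, it also proves
\[
G(x,y)\leftrightarrow\Box[\psi],\quad G(z,0)\leftrightarrow\Box[\varphi],\quad G(u,s(v))\leftrightarrow G(s(u),v).
\]
Induction on $v$ in $T$ gives $\forall u(G(u,v)\leftrightarrow G(u+v,0))$. Hence $x+y=z$ implies $\Box[\psi]\leftrightarrow\Box[\varphi]$.

Now suppose $T\vdash x\times y=z\to(\varphi\leftrightarrow\psi)$. This time let $\chi(u,v)$ be $I(u+x\times v=z;\varphi,\psi)$, and again let $G$ be $\Box[\chi]$. As before, $T$ proves $G(0,y)\leftrightarrow\Box[\psi]$ and $G(z,0)\leftrightarrow\Box[\varphi]$. Furthermore,
\[
T\vdash u+x=w\to(\chi(u,s(v))\leftrightarrow\chi(w,v)).
\]
The case of addition and \eqref{sub} give $T\vdash G(u,s(v))\leftrightarrow G(u+x,v)$. Induction on $v$ gives $\forall u(G(u,v)\leftrightarrow G(u+x\times v,0))$. Put $u=0$ and $v=y$.
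\end{proof}

The MRDP theorem is provable in $\PA$ (see \cite{HP}). So a $\Sigma_1$ formula $\sigma$ is equivalent in $\PA$ to some $\exists\vec w\,\alpha$, where $\alpha$ is a conjunction of equations of the five forms above and $\vec w$ does not occur in $\varphi$ or $\psi$. Since $\alpha$ is admissible, clause 1 follows. Clause 2 follows by applying clause 1 to $\sigma\to(\sigma\leftrightarrow0=0)$ and using $\D1$.

For clause 3, take a $\Sigma_1$ sentence $\sigma$ with
\[
\PA\vdash\sigma\leftrightarrow\bigl(\Box(\sigma\to\varphi)\lor\Box\varphi\bigr).
\]
Under $\sigma$, the sentences $\sigma\to\varphi$ and $\varphi$ are equivalent. By clause 1, $T$ proves that under $\sigma$ the two disjuncts are equivalent. Therefore $T\vdash\sigma\leftrightarrow\Box\varphi$. By $\E$, the sentence $\Box(\Box\varphi\to\varphi)$ is then equivalent to $\Box(\sigma\to\varphi)$, which implies $\sigma$ and hence $\Box\varphi$. The last assertions follow by $\D1$. \qed

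\subsection{Proof of Theorem \ref{ex}, clauses 1 and 2}

The following finite sets take the place of the truth assignments in \cite{Ara,K21}. Call $V\subseteq F_k$ \emph{$k$-correct} if
\begin{itemize}
\item $P_k\cup(\Tr\cap F_k)\subseteq V$ and $V\cap\Fa=\emptyset$;
\item $V$ is closed under modus ponens;
\item $\Cn(V)$ is coherent and $\Cn(V)\cap F_k=V$.
\end{itemize}
This is decidable by Lemma \ref{dec}, and $\emptyset$ is $0$-correct. Let the bell ring at Stage $k+1$ if there is no $(k+1)$-correct set.

Argue in $\PA$. If $T$ is consistent, the finite set of all theorems in $F_k$ is $k$-correct for each $k$. If $T$ is inconsistent, some $P_k$ is incoherent. So the bell rings exactly when $\neg\Con_T$.

When it rings at Stage $k+1$, let $V$ be the least $k$-correct set and put $D=\Cn(V\cup J_k)$. By Lemma \ref{pad}, $D$ is a $k$-base. For clause 1 take $W=D^t$. Then $W\cap F_k=V$, which gives $\D2$. Lemma \ref{base} gives the rest.

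For the first half of clause 2, let $W$ be the closure of $V\cup J_k$ under $\exists$-steps. It is decidable by the proof of Lemma \ref{dec}, with $\vec u$ empty. For the second half, let $W=V\cup\Tr\cup(J_k\setminus\Fa)$. These sets are included in $D^a$ and $D^c$ respectively, so they are coherent. Both satisfy (W1)--(W3) and $W\cap F_k=V$. They give $\CBEP$ and $\DCG$ respectively.

It remains to check $\DG2$. Suppose that $\varphi\to\psi$ and $\varphi$ are in $W$. An implication is neither existential nor in $J_k$. So $\varphi\to\psi$ is in $V$ or, in the second case only, in $\Tr$. If it is in $V$, then $\varphi\in W\cap F_k=V$, and hence $\psi\in V$. Otherwise $\varphi$ is a $\Delta_0$ sentence in $D^c$, so $\varphi$ and $\psi$ are true and $\psi\in W$. \qed

\subsection{Proof of Theorem \ref{ex}, clause 3}\label{sec-d3}

Fix $t$, and let $Z=\emptyset$ if $t=a$ and $Z=\Tr$ otherwise. We work in $\PA$ and write $\Box\varphi$ for $R(\gdl\varphi)$. A \emph{path} is a finite sequence of $\forall$-steps, $\exists$-steps and \emph{$\Box$-steps}, where a $\Box$-step leads from $\varphi$ to $\Box\varphi$. Let $\Cl(X)$ be the set of formulas reached by a possibly empty path from
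\[
X\cup\{0=0\}\cup\{\Box\delta:\delta\in Z\}.
\]
Then $\Cl(X\cup Y)=\Cl(X)\cup\Cl(Y)$, and
\begin{equation}\label{cl}
\Cl(X)=\Cn(X\cup\{0=0\})\cup\Cn(\{\Box\varphi:\varphi\in\Cl(X)\cup Z\}).
\end{equation}
The second set on the right consists of existential formulas that are not $\Delta_0$. The set $\Cl(\emptyset)$ is unbounded, since $\Box\varphi>\varphi$. By Lemma \ref{num}.1, it contains every consequence without $0$ of any $R(\overline n)$.

\medskip\noindent\textbf{Claim 1.}
\begin{enumerate}
\item Every formula on a path from $\Box\varphi$ is in $\Cl(\emptyset)$ or is larger than $\varphi$.
\item $\Cl(X)$ is coherent if and only if $\Cn(X\cup\{0=0\})$ is coherent and no member of $X$ has a target in $\Cl(X)\cup Z$.
\item For finite $X$, membership in $\Cl(X)$ and in $\Cl(X\cup J_k)$ is decidable, and so is coherence of $\Cl(X)$.
\item If $X\subseteq F_{k+1}$ and $\Cl(X)$ is coherent, then $\Cl(X\cup J_k)$ is coherent and agrees with $\Cl(X)$ on $F_{k+1}$.
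\end{enumerate}

\begin{proof}
1. A path that enters $\Cl(\emptyset)$ stays there. Until then, by induction, each formula on it contains $0$ and is a consequence of some $\Box\theta$ with $\theta\geq\varphi$. Such a formula exceeds $\theta$ by Lemma \ref{num}.1.

2. Use \eqref{cl}, noting that $0=0$ has no target and that existential formulas are not opposite to one another.

3. A formula $\psi$ is in the second set of \eqref{cl} exactly when it is a consequence without $0$ of some $R(\overline n)$, or a consequence of $\Box\varphi$ for some $\varphi<\psi$ in $\Cl(X)\cup Z$. With Lemma \ref{dec}, this decides membership by recursion on $\psi$, and likewise for $X\cup J_k$. For coherence use clause 2 and Lemma \ref{num}.2. A formula containing $0$ bounds its targets. A formula without $0$ has a target in $\Cl(X)\cup Z$ exactly when it has any target at all.

4. By clause 1, every formula on a path from $J_k$ is in $\Cl(\emptyset)$ or outside $F_{k+1}$. This gives the agreement. A member of $X$ that has a target must contain $0$, since otherwise it would have a target in $\Cl(\emptyset)$. So all targets of members of $X\cup J_k$ are below $k+1$. Now apply clause 2 and Lemma \ref{pad}.
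\end{proof}

Call a finite set $X$ \emph{$k$-safe} if $\Cl(X)$ is coherent and disjoint from $\Fa\cap F_k$. The empty set is $0$-safe. The bell rings at Stage $k+1$ in the following two cases.
\begin{description}
\item[$(\alpha)$] Some $\psi\in F_{k+1}$ is a target of a member of $P_{k+1}$, and $P_k\cup\{\psi\}$ is $(k+1)$-safe. For the least such $\psi$, put $X=P_k\cup\{\psi\}$.
\item[$(\beta)$] Case $(\alpha)$ fails, and $P_{k+1}$ is not $(k+1)$-safe. Put $X=P_k$.
\end{description}
Case $(\alpha)$ extends an idea from the constructions for $\D3$ in \cite{Ara,K21}: if $T$ refutes $\Box\psi$ while we can still make it true, we do so.

In both cases $X$ is $k$-safe. In case $(\beta)$ this is because the bell has not rung earlier. By Claim 1, $D=\Cl(X\cup J_k)$ is a $k$-base. Put $W=D^t$, and choose $R$ by Lemma \ref{realize}.2. If $\varphi\in W$, then $\varphi\in D\cup Z$, so $\Box\varphi\in D$. Since $\Box\varphi$ is not $\Delta_0$, it is in $W$. Thus $W$ is closed under $\Box$-steps. By Lemmas \ref{realize} and \ref{base}, the following claim finishes the proof.

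\medskip\noindent\textbf{Claim 2.} The bell rings if and only if $T$ is inconsistent.

\begin{proof}
If $T$ is inconsistent, some $P_k$ is incoherent and the bell rings. For the converse, suppose that it rings at Stage $k+1$ and that $T$ is consistent. We establish four facts.

\smallskip
(i) \emph{No theorem has a target in $W$, and $\Cl(P_k)\cup Z\subseteq W$.}

If $\varphi\in W$, then $\Box\varphi$ is a true $\Sigma_1$ sentence by Lemma \ref{realize}, and so it is a theorem. This gives the first assertion. Next, $Z\subseteq W$, and a theorem in $D$ lies in $W$ because it is not in $\Fa$. Induction along paths now shows that each member of $\Cl(P_k)$ is a theorem lying in $W$.

It follows that $(\alpha)$ fails at Stage $k+1$, since the chosen $\psi$ would lie in $D\setminus\Fa\subseteq W$. So $(\alpha)$ fails at every stage $\leq k+1$. Also, as $W$ is unbounded, Lemma \ref{num}.2 shows that a target of a theorem is smaller than every instance of that theorem.

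\smallskip
(ii) \emph{If $Y$ consists of theorems, then $\Cn(Y\cup\{0=0\})$ is coherent and $\Cl(Y)\cap\Fa=\emptyset$.}

This follows from the consistency of $T$ and \eqref{cl}.

\smallskip
(iii) \emph{If $j\leq k$, $\chi$ is a theorem and $\Cl(P_j\cup\{\chi\})$ is coherent, then no member of $P_{j+1}$ has a target in $\Cl(\{\chi\})$.}

Such a target $\psi$ would be in $F_{j+1}$ by the remark after (i). Since $\Cl(P_j\cup\{\psi\})\subseteq\Cl(P_j\cup\{\chi\})$, the set $P_j\cup\{\psi\}$ would be $(j+1)$-safe by (ii). Then $(\alpha)$ would hold at Stage $j+1$.

\smallskip
(iv) \emph{If $\chi$ is a theorem and $\Cl(\{\chi\})$ is coherent, then $\Cl(P_j\cup\{\chi\})$ is coherent for all $j\leq k$.}

The case $j=0$ is the hypothesis. Assume the assertion for some $j<k$. By (ii) and Claim 1.2, we need only exclude targets of members of $P_{j+1}\cup\{\chi\}$ in $\Cl(P_{j+1})\cup Z\cup\Cl(\{\chi\})$. Targets in the first two sets are excluded by (i). Targets in $\Cl(\{\chi\})$ are excluded for $\chi$ by coherence, and for members of $P_{j+1}$ by (iii).

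\smallskip
The bell rang by $(\beta)$, so by (ii) the set $\Cl(P_{k+1})$ is incoherent. Since $P_k$ is $k$-safe, $P_{k+1}=P_k\cup\{\varphi\}$ for some theorem $\varphi$. By (iv), $\Cl(\{\varphi\})$ is incoherent. By (ii) and Claim 1.2, $\varphi$ has a target $\psi\in\Cl(\{\varphi\})\cup Z$. By (i), $\psi\notin\Cl(\emptyset)\cup Z$. Hence there is a path from $\varphi$ to $\psi$.

Let $\varphi'$ be the end of the longest initial segment of this path consisting of $\forall$-steps. Since $\varphi'$ is an instance of $\varphi$, we have $\psi<\varphi'$. So the path continues beyond $\varphi'$, and by Claim 1.1 its next step is not a $\Box$-step. It is therefore an $\exists$-step, leading to an existential theorem $\chi$. This $\chi$ has no targets, so $\Cl(\{\chi\})$ is coherent by (ii) and Claim 1.2. By (iv) and (iii), $\varphi$ has no target in $\Cl(\{\chi\})$. But $\psi$ is such a target, a contradiction.
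\end{proof}

\subsection{Proof of Theorem \ref{ex}, clause 4}\label{sec-b2}

We adapt the proof of \cite[Theorem 4.3]{K21}, again working in $\PA$. For $t=a$ both $\forall$-steps and $\exists$-steps are allowed, and for $t=b$ only $\forall$-steps. Write $\varphi\rightsquigarrow_k\psi$ if $\psi$ can be reached from $\varphi$ by allowed steps and by passing from $\alpha$ to $\beta$ when $(\alpha\to\beta)\in P_k$. In that case $T\vdash\varphi\to\psi$. The relation is decidable by Lemma \ref{dec}, since each member of $P_k$ need be used at most once. Put
\[
N_k=\{\varphi:\varphi\rightsquigarrow_k\psi\text{ for some $\psi$ with }\neg\psi\in P_k\}.
\]
These sets are decidable and increase with $k$, and $N_0=\emptyset$. Each member of $N_k$ is refutable in $T$ and leads by allowed steps alone to a member of $N_k\cap F_k$.

The bell rings at Stage $m$ if one of the following holds.
\begin{enumerate}
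\item[(i)] $P_m\cap N_m\neq\emptyset$.
\item[(ii)] $\Box\varphi\in N_m$ for some $\varphi\in F_m\setminus N_m$.
\item[(iii)] $N_m\cap F_m$ contains a consequence without $0$ of some $R(\overline n)$ (if $t=a$), or a member of $\Tr$ (if $t=b$).
\end{enumerate}
If it rings at Stage $k+1$, let $W$ be the set of formulas outside $N_k$. None of (i)--(iii) holds for $m=k$. The failure of (i) gives (W1), and (W2) is immediate. The formula $\neg^{k+1}\xi$ has no consequence in $F_k$, which gives (W3). Choose $R$ by Lemma \ref{realize}.2.

The set $W$ is closed under $\rightsquigarrow_k$. If $t=b$, it includes $\Tr$, by the failure of (iii). To see that $W$ is closed under $\Box$-steps, suppose $\Box\varphi\in N_k$. Allowed steps lead from $\Box\varphi$ to some $\psi\in N_k\cap F_k$. This $\psi$ contains $0$: for $t=a$ because (iii) fails, and for $t=b$ because $\psi$ is $\Box\varphi$ itself. So $\varphi<\psi\leq k$ by Lemma \ref{num}.1, and $\varphi\in N_k$ because (ii) fails.

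If $T$ is inconsistent, (i) holds for large $m$. Conversely, suppose that the bell rings at Stage $m=k+1$. In each case we find a theorem in $N_m$, so that $T$ is inconsistent. This is clear for (i), and for (iii) with $t=b$. In case (ii), $\varphi\in W$, so $\Box\varphi$ is a true $\Sigma_1$ sentence. In case (iii) with $t=a$, Lemma \ref{num}.1 and the unboundedness of $W$ show that the formula in question is a consequence of a true sentence $\Box\varphi$.

Lemma \ref{realize} now applies, and the closure properties of $W$ give $\B$, $\DG3$ and $\cA_t$. \qed

\subsection{Proof of Theorem \ref{other}}

Each formula below is to be put into $\Sigma_1$ form.

\smallskip
1. Let $\rightsquigarrow_k$ be the relation of Section \ref{sec-b2} with both kinds of steps. It does not depend on $R$. Let $\PR(x)$ be
\[
\Prov_\Q(x)\lor\exists k\,\exists\theta\in F_k\,\bigl(\Prov_\Q(\theta)\land\theta\rightsquigarrow_kx\land\neg(\theta\rightsquigarrow_k\gdl{0\neq0})\bigr).
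\]
In the standard model, everything satisfying this formula is a theorem of $T$. Every theorem satisfies it, with $\theta\equiv(0=0)$ and $k$ large. So it is a provability predicate. Provably in $\PA$, its extension includes the theorems of $\Q$, is closed under $\forall$-steps and $\exists$-steps, and omits $0\neq0$. This gives $\SCG$, $\PCG$, $\cA_a$ and $\Con^L$. It remains to prove $\B$, from which $\Ros$ then follows.

Let $p$ be a $T$-proof of $\varphi\to\psi$. If $\theta\in F_p$ and $\theta\rightsquigarrow_p(0\neq0)$, then $T\vdash\neg\theta$, and hence $T\vdash\neg\Prov_\Q(\gdl\theta)$. From these finitely many $\Pi_1$ theorems, $\PA$ proves that no $\Q$-provable $\theta\in F_p$ satisfies $\theta\rightsquigarrow_p(0\neq0)$.

Now argue in $T$ and assume $\Box\varphi$. If the second disjunct holds with some $k\geq p$, the same witnesses give $\Box\psi$. Otherwise there is a $\Q$-provable $\theta\in F_p$ with $\theta\rightsquigarrow_p\varphi$; for the first disjunct take $\theta\equiv\varphi$. Then $p$ and $\theta$ witness $\Box\psi$.

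\smallskip
2. Let $\PR(x)$ say that $\Prov_T(x)$ holds and that $0\neq0$ is not a consequence of $x$. It is a provability predicate because $T$ is consistent. In $\PA$, its extension is closed under $\forall$-steps and $\exists$-steps, and omits $0\neq0$. It includes the theorems of $\Q$, since $\PA$ proves that $\Q$ is consistent. The consequences of a conjunction are the conjunction itself and existential formulas, and $0\neq0$ is neither. So $\CC$ holds.

\smallskip
3. Call a formula $x$ \emph{small} if no $T$-proof of $0\neq0$ is less than or equal to the number of occurrences of $\neg,\land,\forall$ in $x$. Consider
\begin{align*}
&\Prov_T(x)\land(x\text{ is small}\lor\Prov_\Q(x)),\\
&\Prov_T(x)\land(x\text{ is small}\lor x\text{ is a $\Sigma_1$ formula}).
\end{align*}
For each formula $\varphi$, $\PA$ proves that $\varphi$ and all results of substituting numerals into it are small. So both formulas are provability predicates, and for both, $\Box[\varphi]$ is equivalent in $\PA$ to $\Prov_T(\gdl{\varphi(\vec{\dot x})})$. Both satisfy $\SCG$, hence $\DCG$ and all versions of $\D3$. They inherit the other local and uniform conditions from $\Prov_T$.

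The first satisfies $\PCG$. The second satisfies $\DG2$, because if $\varphi\to\psi$ is small or $\Sigma_1$, then so is $\psi$. Finally, argue in $\PA$. If $\Con_T$, both omit $0\neq0$. If $\neg\Con_T$, both omit every $\Q$-refutable non-$\Sigma_1$ sentence with sufficiently many connectives. Thus $\Con^G$ holds. \qed

\subsection{Proof of Theorem \ref{main}}

The implication from 1 to 2 follows from Proposition \ref{imp}, Theorem \ref{known}, Proposition \ref{norosser} and Theorem \ref{lob}. Here we use the order of the consistency principles and the fact that Rosser predicates satisfy $\Ros$.

For the converse put $\cY=\overline\cX$. If $i=1$, use Theorem \ref{other}.3. Let $i\geq2$. Then $\cY$ contains neither $\EU$ nor $\BU$, and it does not contain both $\DU1$ and $\DU2$.

\smallskip\noindent\emph{Case 1: $\cY$ includes an obstruction from row 3.} Then $i=2$. Also $\E\notin\cY$, since otherwise Proposition \ref{imp} would give $\{\E,\CC,\D3\}\subseteq\cY$. So $\cY$ contains no version of $\E$, $\B$ or $\D2$. The predicate of Theorem \ref{other}.2 satisfies all other conditions.

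\smallskip\noindent\emph{Case 2: $\cY$ includes an obstruction from row 4 but none from row 3.} Then $i\leq3$. Since $\SC$ implies $\D3$, we have $\CC\notin\cY$, so $\cY$ contains no version of $\D2$. The predicate of Theorem \ref{other}.1 satisfies $\cY$.

\smallskip\noindent\emph{Case 3: $\cY$ includes no obstruction from rows 1--4.} Then $\cY$ contains no version of $\SC$ or $\PC$, and it does not contain both $\CBE$ and $\DCU$. Put
\[
t=\begin{cases}
a&\text{if }\DCU\notin\cY,\\
b&\text{if }\DCU\in\cY\text{ and }\CB\in\cY,\\
c&\text{if }\DCU\in\cY\text{ and }\CB\notin\cY.
\end{cases}
\]
Then $\cA_t$ implies every member of $\cY$ except possibly $\E$, $\B$, $\CC$ and the versions of $\D2$ and $\D3$. Choose a predicate from Theorem \ref{ex} as follows.
\begin{itemize}
\item If $\D3\notin\cY$ and $\DU2\notin\cY$, use clause 1.
\item If $\D3\notin\cY$ and $\DU2\in\cY$, then $\DU1,\CB,\CBP\notin\cY$. Use the first predicate of clause 2 if $t=a$, and the second otherwise.
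\item If $\D3\in\cY$, then $\cY$ contains neither $\CC$ nor any version of $\D2$. Use clause 3 if $\E\notin\cY$. Use clause 4 if $\E\in\cY$, noting that $\cA_b$ implies $\cA_c$.
\end{itemize}
The chosen Rosser predicate satisfies $\cY$. Its $\Con^S$ is provable unless $\{\E,\D3\}\subseteq\cY$. Its $\Con^H$ is provable unless $\{\E,\D3\}\subseteq\cY$ or $t=b$. These exceptions are the obstructions of rows 5 and 6. \qed

\subsection{Proof of Theorem \ref{meta}}

A condition over $S$ implies the same condition over $T$, so the old obstructions remain. The implications of Proposition \ref{imp} also hold over $S$. The implication from $\EU$ is not needed for the new obstructions, since $\{\EU\}$ is already in row 2.

Both $\Con^L$ and $\Con^H$ are equivalent to $\Pi_1$ sentences. Suppose that $\E$ and $\SC$ hold over $S$. For each $T$-refutable $\Sigma_1$ sentence $\sigma$, we get $S\vdash\sigma\to\Box(0\neq0)$. So $S+\Con^L$ proves all $\Pi_1$ theorems of $T$. Suppose instead that $\DU1$ and $\DCU$ hold over $S$. If $T\vdash\forall\vec x\,\delta$ with $\delta\in\Delta_0$, then $S\vdash\neg\delta\to\Box[\delta]\land\Box[\neg\delta]$. So $S+\Con^H$ proves all $\Pi_1$ theorems of $T$. Hence the two new obstructions are valid when $(\dagger)$ fails.

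For existence, all conditions in Theorems \ref{ex} and \ref{other} were verified over $\PA$, with two exceptions: $\DU1$ for $t=c$, and $\B$ in Theorem \ref{other}.1. These were verified over $\PA$ together with the $\Pi_1$ theorems of $T$. For $i\leq5$ we can use $t=b$ in place of $t=c$. So only two points of the preceding proof need attention: Case 2, and the use of Theorem \ref{ex}.1 or \ref{ex}.3 with $t=c$ and $i=6$.

If $(\dagger)$ fails, the absence of the new obstructions gives $\E\notin\cY$ at the first point and $\DU1\notin\cY$ at the second. So the same predicates work.

If $\pi$ witnesses $(\dagger)$, replace the predicate at these two points by a $\Sigma_1$ form of
\[
\PR(x)\lor(\neg\pi\land\Fml(x)).
\]
The sentence $\pi$ is true because $T$ is consistent, so this is a provability predicate. It is equivalent to $\PR(x)$ in $S+\pi$, and hence in $T$. In $S+\neg\pi$ it holds of all formulas. The required conditions therefore hold over $S$, and the consistency principles are preserved, with the possible exception of the versions of $\D3$, which mention the predicate's own code.

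In Case 2, these follow from $\SCG$. For Theorem \ref{ex}.3, choose the normal fixed point $R$ from the outset to be equivalent to $\rho_R(x)\lor(\neg\pi\land\Fml(x))$. About the meaning of $R$, Claim 2 of Section \ref{sec-d3} uses only that $R$ holds of all members of $W$, so that claim remains valid. Under $\pi$, the verification of the conditions, including $\DG3$, is then unchanged. Under $\neg\pi$ it is trivial. \qed

\end{document}
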